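# Projections of $n$-dimensional knots with connected singular point set

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $n\geq5$, and suppose that an $n$-knot has a projection to $\mathbb R^{n+1}$ which is an immersion without triple points. We prove that the double point set can be made connected if and only if the knot group is infinite cyclic. It follows that every $n$-knot with two components of double points, including Ogasa's examples, also has a projection with at most one. We characterize these knots by the existence of a Seifert hypersurface covered by two balls. For $n=5,6$ this becomes a condition on Lusternik–Schnirelmann category. For $r$-simple knots with $n\leq4r+1$, and so for all 5-knots with infinite cyclic group, it becomes the vanishing of one cubic invariant.

## 1. Introduction and Main results

A classical knot is usually studied through its plane diagrams, and the least number of crossings is a basic measure of its complexity. Diagrams in $\mathbb R^3$ serve the same purpose for surfaces in $\mathbb R^4$ (see [CS], [Y]). Ogasa [O1], [O2] considered diagrams in higher dimensions, counting components of the double point set in place of crossings. We determine, for $n\geq5$, when one or two components suffice.

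An *$n$-knot* is a smooth oriented submanifold $K\subset\mathbb R^{n+1}\times\mathbb R\subset S^{n+2}$ diffeomorphic to $S^n$. Its *group* is $\pi_1(S^{n+2}-K)$. Let $\pi:\mathbb R^{n+1}\times\mathbb R\to\mathbb R^{n+1}$ forget the last coordinate. We call $P=\pi(K)$ a *double point projection* if $\pi|K$ is a self-transverse immersion without triple points. Its double points form the *singular point set*, a closed $(n-1)$-manifold, and $\mu(P)$ is the number of components of this set.

Let $\mu(K)$ be the minimum of $\mu(P)$ over all double point projections of knots equivalent to $K$. Put $\mu(K)=\infty$ if there are none. For $n\geq5$, the Schoenflies theorem shows that $\mu(K)=0$ exactly when $K$ is unknotted.

Ogasa asked whether $\mu(K)\leq2$ forces $K$ to be unknotted. The main theorem of [O1] gives a counterexample, with $\mu(P)=2$, for each $n\geq5$. This leaves the following question.

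**Problem A.** Which $n$-knots satisfy $\mu(K)\leq2$? Is the second component ever necessary?

We prove:

**Theorem 1.** *Let $n\geq5$. The following conditions on an $n$-knot $K$ are equivalent.*

1. *$\mu(K)\leq1$.*
2. *$\mu(K)\leq2$.*
3. *The group of $K$ is infinite cyclic, and $\mu(K)<\infty$.*
4. *There are a compact simply connected hypersurface $M\subset S^{n+2}$, two $(n+1)$-balls $b_1,b_2\subset\operatorname{int}M$, and a Seifert hypersurface $V$ for $K$ such that $V\subset\operatorname{int}b_1\cup\operatorname{int}b_2$.*

Thus $\mu$ never takes the value $2$, and on knots with infinite cyclic group its only values are $0$, $1$ and $\infty$. In particular, Ogasa's knots have $\mu=1$, the least possible value for a nontrivial knot. A projection with connected singular point set determines its lift up to isotopy and reflection. So these new projections are not projections of unknotted knots, which also sharpens [O1, Theorem 2].

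Next we turn condition (4) into homotopy theory. Write $\operatorname{cat}V\leq1$ if $V$ is the union of two open sets, each contractible in $V$.

**Theorem 2.** *Let $K$ be an $n$-knot, $n\geq5$.*

1. *If $\mu(K)\leq2$, then $K$ has a simply connected Seifert hypersurface $V$ with $\operatorname{cat}V\leq1$.*
2. *If $K$ has an $r$-connected Seifert hypersurface $V$ with $\operatorname{cat}V\leq1$, and $n\leq5r+1$, then $\mu(K)\leq1$.*

*In particular, for $n=5,6$ the condition in (1) is necessary and sufficient.*

In a smaller range one invariant decides the matter. Suppose that $K$ has infinite cyclic group. Let $\widetilde X$ be the universal cover of its exterior $X$, and put $\widehat X=\widetilde X/\partial\widetilde X$. We call $K$ *$r$-simple*, where $r\geq1$, if $\widetilde X$ is $r$-connected.

A lifted Seifert hypersurface $V$ is framed, so it represents a class
$$[V]\in\Omega^{\rm fr}_{n+1}(\widetilde X,\partial\widetilde X)=\pi^s_{n+1}(\widehat X).$$
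Disjoint lifts of Seifert hypersurfaces cobound in $\widetilde X$, so this class is independent of $V$ and of its lift. Applying the reduced triple diagonal gives an invariant
$$\theta(K)\in\pi^s_{n+1}(\widehat X\wedge\widehat X\wedge\widehat X).$$

**Theorem 3.** *Let $K$ be an $n$-knot with infinite cyclic group, $n\geq5$.*

1. *If $\theta(K)\neq0$, then $\mu(K)=\infty$. Such knots exist for every $n\geq5$.*
2. *If $\theta(K)=0$, $K$ is $r$-simple and $n\leq4r+1$, then $\mu(K)\leq1$.*

For $n=5$ the invariant lies in $\pi_2(X)^{\otimes3}$. Hence *a 5-knot satisfies $\mu(K)\leq2$ if and only if its group is infinite cyclic and this cubic tensor is zero.* For an $r$-simple knot with $n\leq3r+1$, the group containing $\theta(K)$ vanishes, so $\mu(K)\leq1$. This includes all the stable knots of Farber [F].

**Note.** (1) Theorem 1 holds for every $n\geq5$. We do not know whether the restriction $n\leq5r+1$ in Theorem 2 can be removed.

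(2) Lemma 2.1 is the usual $h$-cobordism argument for "concordance implies isotopy" (compare [Hu]). Lemma 2.2, and its combination with engulfing, follow Singhof's method for covering manifolds by balls [S]. The examples in §5 are modelled on the fibred knots of Cappell and Shaneson [CaS]. Cup products in covering spaces were used to bound a different complexity, the width, by Freedman and Hillman [FH].

Theorem 1 is proved in §2 and §3, and is used in the proofs of Theorems 2 and 3. Its main step places a Seifert hypersurface on a helicoid. Because $K$ is a sphere, this helicoid becomes a chain of balls after a modification along arcs.

From now on $n\geq5$. Hypersurfaces may have boundary, and corners are rounded when necessary. Polyhedra are subcomplexes of smooth triangulations, and regular neighborhoods are smoothed [H]. A *spine* of a manifold is a polyhedron of which it is a regular neighborhood. An $r$-connected Seifert hypersurface $V$, with $1\leq r\leq n-3$, has a spine of dimension $n-r$, because $(V,\partial V)$ is $r$-connected [W2].

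## 2. The proof of Theorem 1: (4) implies (1)

**Lemma 2.1.** *Let $B_1,B_2\subset S^{n+2}$ be disjoint $(n+2)$-balls, and let $W$ be the closure of their complement. Let $N$ be a compact $(n+1)$-manifold with a spine of dimension at most $n-2$. Suppose that $N\times[-1,1]$ is embedded in $W$ and meets $\partial W$ transversely in $N\times\{1\}\subset\partial B_1$ and $N\times\{-1\}\subset\partial B_2$. Then this product structure extends to a diffeomorphism $W\cong S^{n+1}\times[-1,1]$.*

*Proof.* The closure of $W-(N\times[-1,1])$ is a cobordism relative to the boundary. It and its two ends are simply connected, by general position. By excision, its homology relative to either end is $H_*(W,\partial B_i\cup N\times[-1,1])=0$. Apply the relative $h$-cobordism theorem. ∎

**Lemma 2.2.** *Let $V$ be a compact manifold with a spine $Z$ of dimension $d$. Let $U_1,U_2$ be open sets covering $Z$, and let $0\leq r<d$. Then $V$ is the union of two codimension zero submanifolds $A_1,A_2$, meeting in a properly embedded hypersurface $H$, with the following properties.*

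*(a) $H$ has a spine of dimension at most $d-1$.*

*(b) $A_i$ collapses to $H\cup Z_i$, where $\dim Z_i\leq d$.*

*(c) $A_i$ has a spine $T_i$ which is the union of a polyhedron $T_i'\subset U_i$ of dimension at most $d-r-1$ and some simplices of dimension at most $r$.*

*Proof.* Triangulate $V$ so that $Z$ is a subcomplex, each of whose simplices lies in $U_1$ or $U_2$. Put the barycenter of a simplex $\sigma$ of $Z$ in the first class if
$$\sigma\subset U_1\ \text{ and }\ \dim\sigma\leq d-r-1,\qquad\text{or}\qquad\sigma\not\subset U_1\ \text{ and }\ \dim\sigma\leq r.$$
Put the other barycenters in the second class. Let $T_1,T_2$ be the full subcomplexes of the barycentric subdivision spanned by the two classes.

A $k$-simplex of $T_i$ is a chain $\sigma_0<\dots<\sigma_k$.

- Let $i=1$. If $\sigma_k\subset U_1$, then $k\leq d-r-1$. Otherwise $k\leq r$.
- Let $i=2$. If $\sigma_0\subset U_1$, then $\dim\sigma_0\geq d-r$, so $k\leq r$. Otherwise $\sigma_k\subset U_2$ and $\dim\sigma_0\geq r+1$, so $k\leq d-r-1$.

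Let $t_i$ be the simplexwise linear function which is $1$ at the vertices of $T_i$ and $0$ at all other vertices. Identify $V$ with the regular neighborhood $\{t_1+t_2\geq1-\varepsilon\}$ of $Z$. In it put $A_1=\{t_1\geq t_2\}$ and $A_2=\{t_2\geq t_1\}$. Then $T_i$ is a spine of $A_i$, $Z\cap H$ is a spine of $H$, and $A_i$ collapses to $H\cup(Z\cap A_i)$. ∎

Assume (4). The sphere $K$ separates $M$, so $V$ is simply connected by van Kampen's theorem. Apply Lemma 2.2 with $d=n-1$, $r=0$ and $U_i=\operatorname{int}b_i$. Put
$$F_i=A_i\cap K,\qquad L=\partial H=\partial F_1=\partial F_2.$$

**Step 1. We make each $A_i$ connected and contained in a ball.**

By (b), each component of $A_i$ contains exactly one component of $F_i$. If $F_1$ is disconnected, some arc in $F_2$ joins two of its components. Transfer a thin half-tube around this arc from $A_2$ to $A_1$.

This attaches a 1-handle to each of $H$ and $A_1$. It changes $A_2$ by an isotopy and disconnects no component of $F_2$. Property (a) persists. Property (b) persists after a 2-cell is added to $Z_2$, and $T_1$ acquires an arc. Repeating the operation, and then exchanging the indices, we make $F_1,F_2,A_1,A_2$ connected.

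Now $T_i$ is the union of $T_i'\subset\operatorname{int}b_i$ and a 1-complex. Since $T_i'$ has codimension at least three, both $M-T_i'$ and $\operatorname{int}b_i-T_i'$ are simply connected. By general position, an ambient isotopy fixing $T_i'$ moves the 1-complex into $\operatorname{int}b_i$. A further isotopy shrinks $A_i$ toward $T_i$. Applying the inverse isotopies to the ball instead, we may assume that $A_i\subset\operatorname{int}b_i$ for $i=1,2$.

**Step 2. We place $A_1$ and $A_2$ in parallel spheres.**

In a bicollar $M\times[-2,2]$, the knot $K$ is isotopic to
$$(F_1\times\{1\})\cup(L\times[-1,1])\cup(F_2\times\{-1\}).\tag{2.1}$$
Take $B_1=b_1\times[1,2]$ and $B_2=b_2\times[-2,-1]$. Let $N\subset\operatorname{int}b_1\cap\operatorname{int}b_2$ be a regular neighborhood of $H$ in $M$. By (a), Lemma 2.1 applies.

We obtain embeddings of $A_1$ and $A_2$ in $S^{n+1}$ such that $K$ is equivalent to (2.1), now regarded as a subset of $S^{n+1}\times[-1,1]$. Near $H$, the manifolds $A_1$ and $A_2$ lie on opposite sides of $H$ and meet only in $H$. Elsewhere they may overlap.

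We may move $A_1$ and $A_2$ independently, by isotopies fixed near $H$, without changing the knot type of (2.1). If the interiors of $F_1$ and $F_2$ are transverse, then $F_1\cup F_2$ is a double point projection of this knot type. Its singular point set is
$$D=\operatorname{int}F_1\cap\operatorname{int}F_2.$$

**Step 3. We make $D$ connected.**

Put $Z_1$ and $Z_2$ in general position away from $H$. Using (b), shrink $A_1$ to a thin regular neighborhood of $H\cup Z_1$, on its own side of $H$. Put
$$\Omega=\overline{S^{n+1}-A_1},\qquad Q=(H\cup Z_2)\cap\Omega.$$
Since $\dim T_1\leq n-2$, the manifold $\Omega$ is simply connected. The polyhedron $H\cup Z_2$ is connected, and $Z_1-H$ meets each of its simplices in codimension at least two. Hence $Q$ is connected. The spaces $\Omega-Q$ and $F_1-Q$ are connected too, since $Z_2$ has codimension at least two.

We next arrange that
$$\pi_1(F_1-Q)\to\pi_1(\Omega-Q)\quad\text{is onto.}\tag{2.2}$$
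Represent finitely many generators of $\pi_1(\Omega-Q)$ by disjoint arcs with endpoints in a small disc of $F_1-Q$, and close them up in that disc. The resulting circles bound disjoint embedded discs in $\Omega$. We choose these to meet $\partial\Omega$ only in the closing arcs, and to meet $Q$ only transversely in $(n-1)$-simplices of $Z_2$.

Add thin neighborhoods of the discs to $A_1$. This is an isotopy of $A_1$. It does not change $\pi_1(\Omega-Q)$, because the discs have codimension at least three, and the generators now lie on $F_1-Q$. It removes only small $(n-1)$-discs from $Q$, so $Q$ stays connected. This gives (2.2).

Now shrink $A_2$ to a very thin regular neighborhood of $H\cup Z_2$. Put $R=\overline{\Omega-A_2}$ and $G_i=F_i\cap R$. Then $(R,G_1)\simeq(\Omega-Q,F_1-Q)$. Also, $G_2$ is the frontier in $\Omega$ of a regular neighborhood of $Q$, which is connected and does not locally separate $\Omega$. Hence
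$$G_1\text{ and }G_2\text{ are connected, and }\pi_1(G_1)\to\pi_1(R)\text{ is onto.}\tag{2.3}$$

Every component of $D$ is a boundary component of both $G_1$ and $G_2$. Suppose that $x,x'$ lie in different components of $D$. Join them by properly embedded arcs $\gamma_i\subset G_i$. By (2.3) we can choose $\gamma_1$ so that $\gamma_1\cup\gamma_2$ is null-homotopic in $R$. This loop then bounds a properly embedded disc $\delta\subset R$.

Add to $A_1$ a thin neighborhood of $\delta$ in $\Omega$. This is again an isotopy, and it changes $D$ by joining the two components with a tube along $\gamma_2$. Removing arcs from $G_1,G_2$ and a disc from $R$ affects neither $\pi_0$ nor $\pi_1$, so (2.3) persists. By induction we make $D$ connected or empty. This proves (1). ∎

## 3. The proof of Theorem 1: the remaining implications

Clearly (1) implies (2). For a double point projection with singular point set $D$, write $D^+,D^-\subset K$ for the upper and lower copies of $D$. We use the same notation for the components $D_j$ of $D$.

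### (2) implies (3)

Each $D_j^\pm$ separates the sphere $K$. The Wirtinger presentation [K] has one generator for each component of $K-D^-$, and one relation for each $D_j$. The relation says that the generators on the two sides of $D_j^-$ are conjugate by the generator whose component contains $D_j^+$, or by its inverse.

If that component is adjacent to $D_j^-$, the relation identifies two generators. So the group is cyclic when $\mu(P)\leq1$. If $\mu(P)=2$ and one relation is of this type, two generators remain, and the other relation identifies them. The only other possibility is that $K$ is cut into five pieces in the order
$$S_0,\ D_2^+,\ S_1,\ D_1^-,\ S_2,\ D_2^-,\ S_3,\ D_1^+,\ S_4.$$
We exclude it.

Number the components of $\mathbb R^{n+1}-P$ so that the number increases by one on crossing $P$ in the positive normal direction. The *level* of $S_i$ is the smaller of the numbers on its two sides. Among the four half-sheets along $D_j$ only two levels occur, and opposite half-sheets have different levels.

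At $D_1$ the opposite pairs are $S_1,S_2$ and $S_3,S_4$. At $D_2$ they are $S_0,S_1$ and $S_2,S_3$. Hence $S_1$ and $S_3$ have the same level, different from that of $S_2$. When a half-sheet adjacent to $S_2$ has a different level, the sign of the difference determines the side of $S_2$ on which it lies. Thus $S_3$ at $D_1$, and $S_1$ at $D_2$, lie on the same side of $S_2$.

The set $\Sigma=\pi(\overline{S_2\cup S_3})$ is a closed embedded hypersurface with a corner along $D_1$. Let $O$ be the component of its complement on that side of $S_2$. Near $D_2$, the sheet $S_1$ lies in $O$. Near $D_1$, the set $O$ is the quadrant between $S_2$ and $S_3$, so $S_1$ lies outside $O$. But $\pi(\operatorname{int}S_1)$ is connected and misses $\Sigma$, a contradiction. ∎

### (3) implies (4)

If $D$ is empty, then $K$ bounds a ball and (4) holds. Otherwise, let $F_-=D^-\times[-1,1]$ be a thin tubular neighborhood of $D^-$ in $K$, and put $F_+=\overline{K-F_-}$. The map $\pi$ embeds each of $F_\pm$ in $S^{n+1}=\mathbb R^{n+1}\cup\{\infty\}$, and we use the same letters for the images. Orient them to have the same oriented boundary $L$. We regard $S^{n+1}\times\mathbb R$ as $S^{n+2}$ minus two poles.

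**Step 1. A Seifert hypersurface on a helicoid.**

Choose smooth maps $\varphi_\pm:S^{n+1}-L\to\mathbb R/\mathbb Z$, dual to $F_\pm$, with $0$ as a regular value and $\varphi_\pm^{-1}(0)=\operatorname{int}F_\pm$. Near $L$ we take them to be angular coordinates differing by $1/2$. They have the same degree on every meridian, so $\varphi_+-\varphi_-$ lifts to a bounded real function $g$. Put
$$E=\{(x,z)\in(S^{n+1}-L)\times\mathbb R\ :\ z\equiv\varphi_-(x)\bmod1\}.$$
The closure of $E$ is an embedded hypersurface with boundary $L\times\mathbb R$.

For a large integer $m$, consider the compact part of this closure defined by $0\leq z\leq m-g(x)$. Its boundary consists of $F_-\times\{0\}$, the graph of the positive function $m-g$ over $F_+$, and vertical segments over $L$. Changing heights gives an isotopy from this boundary to $K$. Removing a boundary collar, we get a compact hypersurface $V\subset E$ whose boundary is isotopic to $K$.

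**Step 2. Most of $F_-$ lies in an embedded disc.**

In each component of $F_-=D^-\times[-1,1]$ choose an arc $\{x_j\}\times[-1,1]$. After a small perturbation of $\partial V$, the preimages of these arcs in $E$ are transverse to $\partial V$. Delete thin neighborhoods of the arcs from $F_-$, and call the result $F^0$. It has a spine of dimension at most $n-2$, since each component of $D^-$ has been punctured.

Regard $F^0$ as a subset of the sphere $K$, and choose an $n$-disc $\Delta\subset K$ containing it in its interior. We claim that

*$\pi|F^0$ extends to an embedding $e:\Delta\to S^{n+1}$.*

Since $\pi|K$ is an immersion, the vertical direction is nowhere tangent to $K$. So there is a thin $(n+2)$-ball $B_1$, lying just above $\Delta$, with $\Delta\subset\partial B_1$. Let $B_2$ be the ball below a sufficiently low level $S^{n+1}\times\{z_0\}$.

The downward rays from $F^0$ are disjoint and do not meet $K$ again. We may therefore assume that they meet $B_1$ only at their starting points, transversely. Thicken them to a vertical cylinder $N\times[-1,1]$ from $\partial B_2$ to $\partial B_1$, where $N$ is a thin neighborhood of $\pi(F^0)$. Lemma 2.1 gives a diffeomorphism $\partial B_1\to\partial B_2=S^{n+1}$ which equals $\pi$ on $F^0$. This proves the claim.

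**Step 3. A chain of balls.**

Join the components of $F^0$ by thin 1-handles in $e(\operatorname{int}\Delta)$. We obtain a connected hypersurface $F^*$, again with a spine of dimension at most $n-2$. Its orientation can be chosen to agree with that of $F_-$ on all of $F^0$, since both come from $K$.

The hypersurfaces $F^*$ and $F_-$ agree outside a thin neighborhood $U$ of finitely many arcs. These are the arcs of Step 2 and the cores of the new handles. Choose $\varphi^*:S^{n+1}-\partial F^*\to\mathbb R/\mathbb Z$, dual to $F^*$ and equal to $\varphi_-$ outside $U$. Define $E^*$ from $\varphi^*$ as in Step 1. Then
$$V'=\overline{V-(U\times\mathbb R)}\subset E^*.$$
With the cores in general position and the handles thin enough, $V'$ is obtained from $V$ by deleting tubular neighborhoods of properly embedded arcs.

By the disc theorem, $e(\Delta)$ lies in an $n$-sphere $S$ which splits $S^{n+1}$ into two balls. These balls meet along $F^*$ and $F^{**}=\overline{S-F^*}$. Since the spine of $F^*$ has codimension at least two in $S$, both $F^{**}$ and $\partial F^*$ are connected.

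Now $E^*$ is the infinite cyclic cover of $S^{n+1}-\partial F^*$. After a tubular neighborhood of $\partial F^*$ is removed, this cover is a chain of balls, glued alternately along disjoint copies of $F^*$ and $F^{**}$. A sufficiently long finite subchain $M$ contains $V'$ in its interior and has the following property.

$(*)$ *$M$ is simply connected and has connected nonempty boundary. Moreover $M=M_1\cup M_2$, where each $M_i$ is a finite disjoint union of balls, and $M_1\cap M_2$ is an $n$-submanifold of $\partial M_1$ and of $\partial M_2$.*

Indeed, we color the balls alternately. Simple connectivity follows from van Kampen's theorem. The boundary consists of the two end walls joined by $\partial F^*\times[0,1]$.

Property $(*)$ depends only on the diffeomorphism type of $M$. It is preserved by two operations.

- Deleting a tubular neighborhood of a properly embedded arc. The arc is parallel to the boundary, so this amounts to attaching a trivial $(n-1)$-handle.
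- Surgery on an interior circle. The circle is trivial, so this is connected sum with an $S^{n-1}$-bundle over $S^2$. It amounts to attaching a 2-handle and an $(n-1)$-handle.

In both cases the handles are attached along disjoint regions of a small disc in $\partial M$. We take this disc in $M_1$ and add the handles to $M_2$. The result is still simply connected with connected boundary.

**Step 4. Restoring the knot.**

Shrink $V'$ slightly, so that $C=\overline{V-V'}$ is a collar on $\partial V$ with 1-handles $h_1,\dots,h_k$ attached. Put $K'=\partial V'$. Choose disjoint circles $\ell_j\subset K'$ such that $\ell_j$ crosses the belt sphere of $h_j$ once and misses the other belt spheres. Let $a_j\subset V'$ be the annulus over $\ell_j$ in a collar of $K'$, and let $\ell_j'$ be its other boundary circle.

The complement of $C$ is homotopy equivalent to the complement of $\partial V$ and finitely many arcs. By (3), its fundamental group is infinite cyclic. A normal push-off of $\ell_j'$ misses $V$, so it has linking number zero with $\partial V$. Hence there are disjoint embedded discs
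$$\delta_j\subset S^{n+2}-C,\qquad\partial\delta_j=\ell_j',$$
normal to $M$ along their boundaries. By general position their interiors miss the annuli and are transverse to $M$ and $\partial M$. These interiors meet $M$ in circles and properly embedded arcs, all disjoint from $K'$.

We change $M$ in three stages.

1. Delete tubular neighborhoods of the arcs. They reach $\partial M$, so they lie outside $V'$.
2. Remove the circles, innermost first. If a subdisc $\delta\subset\delta_j$ meets $M$ only in $\partial\delta$, replace $\partial\delta\times D^n\subset M$ by $\delta\times S^{n-1}$.
3. Perform the same ambient surgery along each $\delta_j$ itself.

The new $M$ satisfies $(*)$, and $K'$ still bounds a compact submanifold $V'\subset\operatorname{int}M$. The annulus $a_j$, completed by a parallel copy of $\delta_j$, gives a properly embedded disc $d_j\subset V'$. These discs are disjoint, and $d_j\cap C=\partial d_j=\ell_j$.

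Let $V''$ be obtained from $V'$ by deleting thin tubular neighborhoods of the $d_j$. The union of these neighborhoods with $C$ is an embedded cobordism from $\partial V$ to $\partial V''$. Its 1-handles and 2-handles cancel, so it is a product. Thus $\partial V''$ is isotopic to $K$.

Finally, add an external collar to $M$. Enlarge the balls of $M_i$ slightly and join them by thin tubes to form one ball $b_i$. Then $V''\subset\operatorname{int}b_1\cup\operatorname{int}b_2$. An ambient isotopy taking $\partial V''$ to $K$ gives (4), and completes the proof of Theorem 1. ∎

## 4. The proof of Theorem 2

(1) Take $V$, $M$, $b_1$, $b_2$ as in Theorem 1(4). We saw that $V$ is simply connected, so it has a spine $Z$ of dimension $n-1$. Write $Z=Z_1\cup Z_2$, with subcomplexes $Z_i\subset b_i$.

Put $\widehat V=V/\partial V\simeq V\cup e^{n+1}$. The map $Z_i\to\widehat V$ factors through the ball $b_i$, by the collapse $M\to\widehat V$. It is therefore null-homotopic. Since $V\to\widehat V$ is $n$-connected, $Z_i$ is null-homotopic in $V$. Hence $\operatorname{cat}V\leq1$.

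(2) We use the following engulfing theorem (see [HZ] and [Z, Chapter 7]).

*Let $T$ be a compact $k$-dimensional polyhedron in an $r$-connected $m$-manifold without boundary. If $k\leq m-3$, $2k\leq m+r-2$ and $T$ is null-homotopic, then $T$ is contained in a ball.*

We may assume that $r$ is the least integer with $n\leq5r+1$. Then $1\leq r\leq n-2r-1$. Apply Lemma 2.2 to a spine of dimension $n-r$ and a cover by two open sets contractible in $V$. We get polyhedra $T_1,T_2$ of dimension at most $k=n-2r-1$.

Each $T_i'$ is null-homotopic in $V$. So is $T_i$, since $V$ is $r$-connected. With $m=n+1$, we have $k\leq m-3$, and the inequality $2k\leq m+r-2$ is exactly $n\leq5r+1$. Thus $T_i$ lies in a ball in $\operatorname{int}V$.

Shrink $V$ slightly inside its original copy $M$. After an isotopy of the ball, the regular neighborhood $A_i$ of $T_i$ lies in its interior. Since $V=A_1\cup A_2$, condition (4) of Theorem 1 holds. ∎

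## 5. The proof of Theorem 3

(1) Suppose that $\mu(K)<\infty$. By Theorems 1 and 2, $K$ has a Seifert hypersurface with $\operatorname{cat}V\leq1$. Then $\widehat V$ is covered by three open sets contractible in it. Its reduced triple diagonal is therefore null-homotopic, and $\theta(K)=0$.

To construct examples, we first treat $n=5$. Wall [W1] classifies closed oriented simply connected spin 6-manifolds with torsion-free homology and $H^3=0$. The invariants are the symmetric trilinear cup product form $\tau$ on $H^2$ and the class $p_1\in\operatorname{Hom}(H^2,\mathbb Z)$. They are subject only to
$$\tau(x,x,y)\equiv\tau(x,y,y)\pmod2,\qquad p_1(x)\equiv4\tau(x,x,x)\pmod{24}.$$
His proof reconstructs the manifold, with any chosen basis of $H^2$, from the values of the invariants on that basis. Thus every automorphism preserving the invariants is induced by an orientation preserving diffeomorphism.

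Take $H^2=\mathbb Z[u]/(u^3-u-1)$, with norm $\operatorname{Nm}$. Both $u$ and $u-1$ have norm $1$. Put $p_1=0$, and let $\tau$ be the full polarization of $\operatorname{Nm}$. Then $\tau(x,x,x)=6\operatorname{Nm}(x)$ and $\tau(x,x,y)$ is even, so the congruences hold. We obtain a 6-manifold with a diffeomorphism $h$ inducing multiplication by $u$. We may assume that $h$ fixes a disc pointwise.

Let $V$ be the complement of the open disc, and form the open book with page $V$ and monodromy $h$. The map $h^*-1$ is bijective on $H^2(V)$, and by duality on $H^4(V)$. By the Wang sequence and van Kampen's theorem, the open book is a homotopy 7-sphere. Connected sum with its inverse, away from a page, makes it $S^7$.

The binding is a 5-knot with infinite cyclic group and $\widehat X\simeq\widehat V$. Since $\widehat V$ has a nonzero triple cup product, the Hurewicz image of $\theta(K)$ is nonzero.

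For $n>5$ we spin repeatedly. Spinning replaces $\widehat V$ by the result of surgery on $\{\mathrm{pt}\}\times S^1\subset\widehat V\times S^1$. The new fibre is simply connected, and $\widehat X\simeq\widehat V$ still holds. If $xyw\neq0$ in the top degree and $\sigma$ generates $H^1(S^1)$, then $x$, $y$ and $w\times\sigma$ give classes with nonzero product in the new closed fibre. So $\theta$ remains nonzero.

(2) We may assume that $r$ is the least integer with $n\leq4r+1$. Put $c=\lfloor(n+1)/2\rfloor$, so that $c>r$. By Levine's theorem [L], an $r$-simple $n$-knot with $n\geq4$ has an $r$-connected Seifert hypersurface $V_0$.

Let $Y$ be $X$ cut along $V_0$, and let $t$ generate the covering group. Put
$$X_0=V_0,\qquad X_k=Y\cup tY\cup\dots\cup t^{k-1}Y\subset\widetilde X.$$
The space $Y$ is $r$-connected, by van Kampen's theorem and Alexander duality. Hence so is each $X_k$.

**Claim.** *For each $k$ there is a Seifert hypersurface with a lift $V_k\subset X_k$ such that the inclusion $V_k\to X_k$ is $c$-connected.*

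Suppose that $V_k$ is given. It splits $X_k$ into two parts $X_k^-$ and $X_k^+$. Let $Y_k$ be the region between $V_k$ and $tV_k$. It is a copy of $X$ cut along a simply connected Seifert hypersurface, so it is simply connected. Since $X_{k+1}=X_k^-\cup Y_k\cup tX_k^+$, excision gives
$$H_j(X_{k+1},Y_k)\cong H_j(X_k,V_k)=0\qquad(j\leq c).$$
Thus $Y_k\to X_{k+1}$ is $c$-connected.

Take a handle decomposition of $Y_k$ on $V_k$, ordered by index. Let $V_{k+1}$ be the level between the handles of index at most $c$ and those of index at least $c+1$. Then $Y_k$ is obtained from $V_{k+1}$ by attaching cells of dimension at least $\min(c+1,\,n+2-c)=c+1$. Since $Y_k$ is a fundamental domain, $V_{k+1}$ projects to a Seifert hypersurface. This proves the claim.

Put $\widehat X_k=X_k/(X_k\cap\partial\widetilde X)$. Since $\theta(K)=0$, the triple diagonal of $[V_0]$ already vanishes in a compact part of $\widetilde X$. After a translation, it follows that the triple diagonal of $[V_k]$ vanishes in $\pi^s_{n+1}(\widehat X_k^{\wedge3})$ for some $k$. Here we use that $V_k$ is cobordant in $X_k$ to each translate of $V_0$ contained in $X_k$.

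Put $V=V_k$. Both $\widehat V$ and $\widehat X_k$ are $r$-connected, so the map
$$\widehat V^{\wedge3}\to\widehat X_k^{\wedge3}$$
is $(c+2r+2)$-connected. The hypothesis $n\leq4r+1$ gives $n+1<c+2r+2$. Therefore the triple diagonal of $[V]$ is zero in $\pi^s_{n+1}(\widehat V^{\wedge3})$.

For the framed manifold $V$, Atiyah duality [A] identifies this group with the group of stable maps $\{V_+,\widehat V\wedge\widehat V\}$. Under this identification, the triple diagonal of $[V]$ corresponds to the diagonal map $V_+\to\widehat V\wedge\widehat V$. So this map is stably null.

Now $V$ has a spine of dimension $n-r\leq3r+1$, and $V\to\widehat V$ is $n$-connected. Hence the reduced diagonal $V\to V\wedge V$ is stably null. Its target is $(2r+1)$-connected, so it is null-homotopic by the Freudenthal theorem.

By the Blakers–Massey theorem, the map from $V\vee V$ to the homotopy fibre of $V\times V\to V\wedge V$ is $(3r+1)$-connected. The diagonal of $V$ therefore deforms into $V\vee V$, which means that $\operatorname{cat}V\leq1$. Theorem 2(2) now gives $\mu(K)\leq1$. ∎
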